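\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\ind}[1]{\llbracket #1 \rrbracket}
\newcommand{\pair}[2]{\langle #1,\, #2 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
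\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The common basis complex of a finite local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rognes conjectured that the common basis complex of $R^n$ is $(2n-4)$-connected when $R$ is a local ring. Let $R$ be finite, with residue field of order $q$ and characteristic $p$. We prove that the complex is $(2n-4-\lfloor (n-2)/q\rfloor)$-connected, and that its homology vanishes in the whole conjectured range once $p$ is inverted. The proof uses cell structures on coefficient systems over the two-dimensional building, whose cells are counted by twisted homology groups of affine Tits buildings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rog} Rognes filtered the algebraic $K$-theory spectrum of a ring $R$ by rank, and identified the layers of this filtration. For $R$ commutative and local they are
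\begin{equation}\label{eq:layers}
F_nK(R)/F_{n-1}K(R) \simeq \big(\Sigma^\infty \Sigma\, \CB(R^n)\big)_{h\GL_n(R)}.
\end{equation}
Here $\CB(R^n)$ is the \emph{common basis complex}. Its vertices are the non-zero proper summands of $R^n$, and a set of these is a simplex if each is spanned by a subset of one and the same basis of $R^n$. Rognes showed that its homology vanishes above degree $2n-3$, and conjectured that it is $(2n-4)$-connected if $R$ is local or Euclidean \cite[Conjecture 12.3]{Rog}.

Galatius, Kupers, and Randal-Williams proved the corresponding statement about the homotopy orbits \eqref{eq:layers} for local rings with infinite residue field \cite[Theorem 8.1]{GKRWinf}, and Miller, Patzt, and Wilson proved the conjecture for fields \cite{MPW}. Together these papers also cover semi-local principal ideal domains with infinite residue fields. In the other direction, Br\"uck, Miller, and Piterman have recently disproved it for fifteen Euclidean number rings \cite{BMP}. For a ring such as $\bZ/p^2$, their account of the known cases \cite[Section 1]{BMP} lists only $n \leq 2$.

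\subsection{Connectivity}
This paper concerns finite commutative local rings, such as $\bZ/p^m$ and $\bF_q[t]/(t^m)$. Over such a ring two flags need not have a common basis, so the argument for fields does not apply, and the residue field is too small for general position arguments. Our main result is a connectivity range of slope $2-1/q$.

\begin{MainThm}\label{thm:A}
Let $R$ be a finite commutative local ring whose residue field has $q$ elements, and let $n \geq 2$. Then $\CB(R^n)$ is $\big(2n-4-\lfloor \frac{n-2}{q} \rfloor\big)$-connected.
\end{MainThm}

The range depends on $R$ only through $q$, and for $n \leq q+1$ it is the one conjectured by Rognes. Away from the residue characteristic we obtain his range for every $n$ and $q$.

\begin{MainThm}\label{thm:B}
Let $R$ be a finite commutative local ring of residue characteristic $p$. Then $\widetilde{H}_d(\CB(R^n);\bZ[1/p]) = 0$ for $d < 2n-3$.
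\end{MainThm}

We do not prove the integral conjecture in full. In the $\lfloor (n-2)/q \rfloor$ degrees immediately below $2n-3$ we show that the homology is a finite $p$-group, but we do not determine whether it is zero. Section \ref{sec:sharp} explains where the loss occurs.

\subsection{The rank filtration}
Taking homotopy orbits does not lower connectivity, so Theorem \ref{thm:A} and \eqref{eq:layers} show that $\pi_d(K(R)/F_nK(R))=0$ for $d < 2n-\lfloor (n-1)/q\rfloor$. This has the following consequence.

\begin{MainCor}
For $R$ as in Theorem \ref{thm:A} and $n \geq 1$, the map $\pi_d F_nK(R) \to K_d(R)$ is surjective for $d \leq 2n-1-\lfloor \frac{n-1}{q}\rfloor$ and bijective for $d \leq 2n-2-\lfloor \frac{n-1}{q}\rfloor$.
\end{MainCor}

\subsection{The Steinberg monoid}
Direct sum makes the Steinberg modules $\St(R^n)$ into a monoid, which Miller, Nagpal, and Patzt proved to be Koszul when $R$ is a field \cite{MNP}. In Section \ref{sec:steinberg} we show that for a finite local ring it is Koszul over $\bZ[1/p]$, and that over $\bZ$ it is generated in rank $1$ with relations in rank $2$. The latter is the analogue for these rings of \cite[Question 5.2]{KMPW}, which has a negative answer for Euclidean domains \cite[Remark 1.4]{BMP}.

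\tableofcontents

\section{Recollections and strategy}\label{sec:rec}

Rognes' spectrum $\Sigma^\infty\Sigma\,\CB(R^n)$ is assembled from \emph{$k$-dimensional buildings}, whose cells are $k$-tuples of flags with a common basis. As in \cite{GKRWinf,MPW}, it is enough to prove a vanishing line for $k=2$. This is an instance of the transfer of vanishing lines from $E_k$-homology to $E_\infty$-homology \cite[Section 14]{GKRWcells}. We give a direct proof for local rings in Section \ref{sec:building}.

To study the two-dimensional building by induction on $n$, we attach coefficients to each of the two flags (Section \ref{sec:systems}). We resolve the coefficients on one flag by cells indexed by subspaces of the reduction of $R^n$ modulo the maximal ideal. The cells needed are counted by the homology of buildings over the residue field, which we estimate in Section \ref{sec:residual}. Each cell contributes a complex of the same kind in rank $n-1$, with the roles of the two flags exchanged. Section \ref{sec:induction} carries out this induction.

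\subsection{Notation}
\begin{enumerate}[$\bullet$]
\item $R$ is a finite commutative local ring, with maximal ideal $\fm$ and residue field $\bF$ of order $q$ and characteristic $p$. All $R$-modules are finite.
\item $V$ is a free $R$-module of rank $n \geq 1$, and $\ol V = V/\fm V$. A summand $A \subset V$ is free, and its image $\ol A \subset \ol V$ has dimension equal to its rank.
\item $\bk$ is an algebraically closed field. Chains have coefficients in $\bk$ unless we say otherwise. For $m \geq 0$ we put
\[\delta(m) \coloneqq \begin{cases} \lfloor m/q \rfloor & \text{if $\bk$ has characteristic $p$,}\\ 0 & \text{otherwise.}\end{cases}\]
Then $\delta(a)+\delta(b) \leq \delta(a+b)$ and $\delta(m) \leq \delta(m+1) \leq \delta(m)+1$.
\item A chain complex is \emph{$m$-connective} if its homology vanishes in degrees $<m$, and $\Sigma$ raises degrees by one.
\item If $\cP$ is a poset with least element $0$, then $C(\cP) \coloneqq C_*(\cP,\cP_{>0}) = \Sigma \widetilde{C}_*(\cP_{>0})$. It has a basis given by the chains starting at $0$. By the Eilenberg--Zilber theorem, the shuffle map $C(\cP) \otimes C(\cP') \to C(\cP \times \cP')$ is a quasi-isomorphism.
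\item The \emph{fibre lemma} \cite[Proposition 1.6]{Quillen} says that a map of posets $g \colon \cP \to \cP'$ is a homotopy equivalence if $g^{-1}(\cP'_{\leq y})$ is contractible for all $y$.
\end{enumerate}

We shall often use the following consequence of the spectral sequence of a double complex. Let $T$ be an exact functor with values in non-negatively graded chain complexes, and let $F_\bullet \to K$ be a left resolution. If $T(F_i)$ is $(m-i)$-connective for all $i$, then $T(K)$ is $m$-connective.

\section{The two-dimensional building}\label{sec:building}

\subsection{Compatible flags}
Call summands $A, W \subset V$ \emph{compatible} if $A+W$ is a summand. Call two chains of summands compatible if every member of one is compatible with every member of the other.

\begin{lemma}\label{lem:flags}
Two chains of summands have a common basis if and only if they are compatible.
\end{lemma}

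\begin{proof}
One direction is clear. For the other, we may assume that both chains contain $V$. If $A+W$ is a summand, then the sequence $0 \to A \cap W \to A \oplus W \to A+W \to 0$ splits, so $A \cap W \to \ol A \cap \ol W$ is surjective. The reductions of the two chains have a common basis, as do any two flags in a vector space. Lift each vector of this basis to $A \cap W$, where $A$ and $W$ are the smallest members of the two chains whose reductions contain it. By Nakayama's lemma the lifts form a common basis.
\end{proof}

Thus if $\bA$ and $\bW$ are compatible chains, any submodule formed from their members by sums and intersections is a summand compatible with $\bA$. Using the dual basis, their annihilators in $V^\vee$ are also compatible.

\begin{definition}
Let $D^1(V)$ be the complex with a basis in degree $s$ given by the chains of summands $0 = A_0 < \cdots < A_s = V$. Its differential is the alternating sum of the maps omitting $A_i$ for $0<i<s$. Let $D^2(V) \subset D^1(V) \otimes D^1(V)$ be the subcomplex spanned by the compatible pairs of chains. Finally, let $D^\infty(V) \coloneqq \Sigma \widetilde{C}_*(\CB(V))$.
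\end{definition}

\subsection{Transferring vanishing lines}
For principal ideal domains and $\varepsilon=0$, the next result is proved in \cite{MPW} using bar constructions. We use instead the filtration by lattices of summands, which goes back to Rognes \cite{Rog} (see also \cite{CZ}).

\begin{proposition}\label{prop:transfer}
Let $\varepsilon \colon \bZ_{>0} \to \bZ$ satisfy $\varepsilon(a)+\varepsilon(b) \leq \varepsilon(a+b)$. If $D^2(R^n)$ is $(2n-\varepsilon(n))$-connective for all $n \geq 1$, then so is $\Sigma^2 D^\infty(R^n)$.
\end{proposition}

\begin{proof}
Let $\cL(V)$ be the poset of sets of summands which contain $0$ and $V$, are closed under sum and intersection, and have a common basis. Its least element is $\{0,V\}$. Passing to the generated lattice is a closure operator on the simplices of $\CB(V)$, so $C(\cL(V)) \simeq D^\infty(V)$.

For $\sigma \in \cL(V)$, let $D_\sigma \subset D^1(V)$ be spanned by the chains in $\sigma$. By Lemma \ref{lem:flags}, the set of those $\sigma$ containing a given compatible pair of chains has a least element. Therefore the augmentation
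\[\operatorname*{hocolim}_{\sigma \in \cL(V)} D_\sigma^{\otimes 2} = \mathrm{Tot}\Big(\bigoplus_{\sigma_0 < \cdots < \sigma_j} D_{\sigma_0}^{\otimes 2}\Big) \lra D^2(V)\]
is a quasi-isomorphism. Filter the source by the cardinality of $\sigma_0$. The graded pieces are the complexes $D_\sigma^{\otimes 2} \otimes C(\cL(V)_{\geq \sigma})$. The piece with $\sigma = \{0,V\}$ is a quotient complex, and is equivalent to $\Sigma^2 D^\infty(V)$. It therefore suffices to show that all the other pieces are $(2n-\varepsilon(n))$-connective, and we do so by induction on $n$.

We have $D_\sigma = \Sigma^2\widetilde{C}_*(\sigma \setminus \{0,V\})$. Let $V_1,\ldots,V_m$ be the minimal non-zero members of $\sigma$, and let $B$ be their sum, which is direct. If $B \neq V$, then $A \geq A \cap B \leq B$ contracts $\sigma \setminus \{0,V\}$, and the piece is acyclic. If $B=V$, then $\sigma$ consists of the partial sums of the $V_i$. In this case $D_\sigma \simeq \Sigma^m \bk$, and direct sum gives an isomorphism $\prod_i \cL(V_i) \cong \cL(V)_{\geq \sigma}$. The piece is then equivalent to $\bigotimes_i \Sigma^2 D^\infty(V_i)$. For $m \geq 2$ this is $(2n-\varepsilon(n))$-connective, by induction and the assumption on $\varepsilon$.
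\end{proof}

\begin{lemma}\label{lem:pi1}
If $n \geq 3$, then $\CB(V)$ is simply-connected.
\end{lemma}

\begin{proof}
For a summand $A$ of rank $a$, let $\mathrm{Fr}(A) \subset \CB(V)$ be the full subcomplex on the rank one summands of $A$. A set of these is a simplex exactly when their reductions are independent. So $\mathrm{Fr}(A)$ is the independence complex of a matroid of rank $a$, and is $(a-2)$-connected \cite{Bjorner}; for $a=1$ it is a point. It lies in the star of $A$ if $A$ is a vertex. In particular $\CB(V)$ is connected.

An edge $(A,A')$ is homotopic to a path $(A,\ell,\ell',A')$, where $\ell \subset A$ and $\ell' \subset A'$ are spanned by vectors of a common basis of $A$ and $A'$. A path $(\ell,A,\ell')$ with $\ell,\ell' \in \mathrm{Fr}(A)$ is homotopic to a path in $\mathrm{Fr}(A)$. Hence every loop can be moved into $\mathrm{Fr}(V)$, which is simply-connected.
\end{proof}

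\section{Coefficient systems}\label{sec:systems}

\subsection{The building with coefficients}
A \emph{system} on $V$ is a covariant functor from the poset of all summands of $V$, including $0$ and $V$, to $\bk$-vector spaces. A \emph{cosystem} is a contravariant such functor.

\begin{definition}
For a system $K$ and a cosystem $L$, let $\pair{K}{L} = \pair{K}{L}_V$ be the total complex of the double complex given in bidegree $(s,t)$ by
\[\bigoplus_{\bA,\bW} K(A_0) \otimes L(W_0).\]
The sum is over compatible chains $\bA = (A_0 < \cdots < A_s = V)$ and $\bW = (W_0 > \cdots > W_t = 0)$. The two differentials are the alternating sums of the maps omitting $A_i$ for $i<s$, and $W_j$ for $j<t$. Functoriality of the coefficients is used when $i=0$ or $j=0$.
\end{definition}

This is exact in each variable and commutes with direct sums. If a condition on $A$ defines a convex set of summands, we write $\ind{\text{condition}}$ for the system which is $\bk$ on this set, with identity maps, and zero elsewhere. We do the same for cosystems, using the variable $W$. For example,
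\[D^2(V) \cong \pair{\ind{A=0}}{\ind{W=V}}.\]
For a subspace $E \subset \ol V$ and an $R$-module $X$ we define
\begin{align*}
P_E &\coloneqq \ind{E \subset \ol A}, & Q_X(A) &\coloneqq \bk[(V/A) \otimes_R X],\\
N_E &\coloneqq \ind{\ol W \subset E}, & Q^X(W) &\coloneqq \bk[\Hom_R(W,X)],
\end{align*}
where $\bk[-]$ is the free vector space on the underlying set. Taking annihilators turns systems on $V$ into cosystems on $V^\vee$ and conversely, and gives isomorphisms
\begin{equation}\label{eq:dual}
\begin{aligned}
\pair{P_E}{Q^X}_V &\cong \pair{Q_X}{N_{E^\perp}}_{V^\vee},\\
\pair{P_E}{\ind{W=V}}_V &\cong \pair{\ind{A=0}}{N_{E^\perp}}_{V^\vee}.
\end{aligned}
\end{equation}

Let $\Pi \subset \ol V$ be a hyperplane, and let $K$ be a system for which all the maps $K(0) \to K(A)$ are surjective. Define a system $K^\Pi$ by
\[K^\Pi(A) \coloneqq \begin{cases} \ker(K(0) \to K(A)) & \text{if $\ol A \not\subset \Pi$,}\\ 0 & \text{otherwise.}\end{cases}\]
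By the snake lemma, $K \mapsto K^\Pi$ preserves short exact sequences of such systems.

\begin{lemma}\label{lem:discard}\leavevmode
\begin{enumerate}[(i)]
\item For the constant system $P_0 = \bk$ and any $L$, the complex $\pair{P_0}{L}$ is acyclic.
\item For $K$ and $\Pi$ as above, $\pair{K}{N_\Pi} \simeq \Sigma \pair{K^\Pi}{N_\Pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $\bW$. The complex in the $\bA$-direction is a shift of the reduced chain complex of the poset of proper summands compatible with $\bW$. This poset has least element $0$.

For (ii), let $K'(A) = \ker(K(0) \to K(A))$. By (i) we have $\pair{K}{N_\Pi} \simeq \Sigma\pair{K'}{N_\Pi}$, so we must show that $\pair{K'/K^\Pi}{N_\Pi}$ is acyclic. A chain $\bA$ contributes to it only if $A_0 \neq 0$ and $\ol{A_0} \subset \Pi$. For such a chain, the complex in the $\bW$-direction is a shift of the reduced chain complex of the poset of non-zero $W$ compatible with $\bA$ and having $\ol W \subset \Pi$. This poset is contracted by $W \leq W+A_0 \geq A_0$.
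\end{proof}

\subsection{A product decomposition}
For a homomorphism of $R$-modules $f \colon M \to V$, let $L_f$ be the cosystem for which $L_f(W)$ has as basis the linear sections of $f$ over $W$. If $f$ is surjective with kernel $X$, then $L_f \cong Q^X$. If $f$ is the inclusion of the preimage of $E \subset \ol V$, then $L_f = N_E$. A summand $B \subset V$ determines homomorphisms
\[f_B \colon f^{-1}(B) \lra B \qquad\text{and}\qquad f^B \colon M \lra V/B.\]
The next lemma is an analogue, for pairs of flags, of Quillen's decomposition of a relative Tits building as a join (see \cite[Section 3.2]{GKRWfin}).

\begin{lemma}\label{lem:product}
Let $\cU$ be an upward closed set of summands containing $V$, and let $K$ be a system vanishing on $\cU$ and at $0$. Then $\pair{K}{L_f}_V$ has a finite filtration whose associated graded is quasi-isomorphic to
\[\bigoplus_{0 \neq B \notin \cU} \Sigma\, \pair{K|_B}{L_{f_B}}_B \otimes \pair{\ind{A \in \cU/B}}{L_{f^B}}_{V/B}.\]
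Here $K|_B$ is the restriction of $K$ to the summands of $B$, and $\cU/B$ is the set of summands of $V/B$ whose preimage lies in $\cU$.
\end{lemma}

\begin{proof}
A chain $\bA$ with $K(A_0) \neq 0$ has a last member $B$ outside $\cU$. Filter by the rank of $B$. In the associated graded the differential does not omit $B$. The chain $\bA$ amounts to a chain $\bA'$ ending at $B$ and a chain $\bA''$ in $\cU/B$ ending at $V/B$, and its length is one more than the sum of their lengths.

Let $\cP_f(\bA)$ be the poset of submodules of $M$ which $f$ maps isomorphically onto a summand compatible with $\bA$. For fixed $\bA$, the complex in the $\bW$-direction is $K(A_0) \otimes C(\cP_f(\bA))$. We claim that sum defines a map of posets
\begin{equation}\label{eq:sum}
\cP_{f_B}(\bA') \times \cP_{f^B}(\bA'') \lra \cP_f(\bA).
\end{equation}
Let $(Z',Z'')$ lie in the source, with images $W',W'' \subset V$. Then $W'' \cap B = 0$ and $B \oplus W''$ is a summand, so $f$ maps $Z'+Z''$ isomorphically onto the summand $W' \oplus W''$. The sum of this with a member $A \subset B$ of $\bA$ is $(A+W') \oplus W''$. Its sum with a member $A \supset B$ is the preimage of $A/B + f^B(Z'')$. Both are summands, which proves the claim.

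Let $Z \in \cP_f(\bA)$ be non-zero, and consider the poset of pairs $(Z',Z'') \neq (0,0)$ with $Z'+Z'' \subset Z$. The submodule $Z_1 = Z \cap f^{-1}(B)$ lies in $\cP_{f_B}(\bA')$, by Lemma \ref{lem:flags}. If $Z_1 \neq 0$, then our poset is contracted by
\[(Z',Z'') \leq (Z_1,Z'') \geq (Z_1,0).\]
If $Z_1=0$, then $Z \in \cP_{f^B}(\bA'')$ and $(0,Z)$ is the greatest element. By the fibre lemma, \eqref{eq:sum} is a homotopy equivalence after least elements are removed. So the shuffle map gives a quasi-isomorphism
\[C(\cP_{f_B}(\bA')) \otimes C(\cP_{f^B}(\bA'')) \lra C(\cP_f(\bA)).\]
It commutes with omitting members of $\bA$ other than $B$, and the lemma follows.
\end{proof}

\section{Resolutions over the residue field}\label{sec:residual}

Let $U$ be a finite-dimensional $\bF$-vector space, and let $\mathcal{S}$ be an upward closed set of its subspaces. We consider functors $K$ from $\mathcal{S}$ to vector spaces over $\bk$ or over $\bF$. For $E \in \mathcal{S}$ let $T_E(K)$ be the complex with
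\[T_E(K)_s \coloneqq \bigoplus_{\substack{E_0 < \cdots < E_s = E\\ E_0 \in \mathcal{S}}} K(E_0),\]
whose differential is the alternating sum of the maps omitting $E_i$ for $i<s$.

The indecomposable projective functors are the representable ones, $P_E$ for $E \in \mathcal{S}$. By the bar resolution, $T_E(K)$ computes $\Tor$ of $K$ against the simple object at $E$. Hence \emph{$P_E$ occurs in degree $i$ of the minimal projective resolution of $K$ if and only if $H_i(T_E(K)) \neq 0$.}

When $U = \ol V$ we regard $K$ as a system on $V$, by extending by zero outside $\mathcal{S}$ and composing with $A \mapsto \ol A$. This is exact, and takes $P_E$ to the system of the same name.

\subsection{Pivots}
Here $\mathcal{S}$ consists of all subspaces, and $U$ has an ordered basis. The \emph{pivot} of a non-zero vector is the index of its last non-zero coordinate. Write $\piv(E)$ for the set of pivots of non-zero vectors in $E$. Projection onto these coordinates is an isomorphism $E \to \bF^{\piv(E)}$.

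\begin{lemma}\label{lem:pivot}
Let $G \subset U$ be a subspace and $I$ be a set of indices. Let $J$ be the functor which is $\bk$ on those $E$ with $G \subset E$ and $\piv(E) \cap I = \varnothing$, and zero elsewhere. Then $J$ has a resolution whose $i$th term is a sum of functors $P_E$ with $\dim E = \dim G + i$.
\end{lemma}

\begin{proof}
We show by induction on $\dim E$ that $T_E(J)$ has homology only in degree $\dim E - \dim G$. If $\piv(E) \cap I = \varnothing$, then $T_E(J) = T_E(P_G)$. This is acyclic unless $E=G$, when it is $\bk$ in degree $0$.

Otherwise choose $e \in E$ with pivot in $I$, so that $J$ vanishes on subspaces containing $e$. Filter $T_E(J)$ by the dimension of the last member $B$ of a chain which does not contain $e$. The graded pieces are $\Sigma\, T_B(J) \otimes T_E(P_{B+\bF e})$. Such a piece is acyclic unless $B+\bF e = E$, in which case it is $\Sigma\, T_B(J)$ with $\dim B = \dim E-1$.
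\end{proof}

\subsection{Affine Tits buildings}
For the rest of this section fix a hyperplane $\Pi \subset U$. Let $\mathcal{S}$ consist of the subspaces not contained in $\Pi$, which we call \emph{affine}. For $E$ affine of dimension $c$, the complex $T_E(K)$ is concentrated in degrees $0,\ldots,c-1$.

\begin{lemma}\label{lem:les}
Let $E$ be affine and $e \in E \cap \Pi$ be non-zero. Define a functor on the affine subspaces of $U/\bF e$ by $K^e(G/\bF e) = K(G)$. There is a long exact sequence
\[\cdots \to H_{i+1}(T_E K) \to \bigoplus_B H_i(T_B K) \overset{\partial}\to H_i(T_{E/\bF e} K^e) \to H_i(T_E K) \to \cdots,\]
where $B$ runs over the complements of $\bF e$ in $E$. Up to sign, $\partial$ is induced by the isomorphisms $B \cong E/\bF e$ and the maps $K(G) \to K(G+\bF e)$.
\end{lemma}

\begin{proof}
Each $B$ is affine, because $e \in \Pi$. The chains containing no such $B$ span a subcomplex $T' \subset T_E(K)$, with quotient $\bigoplus_B \Sigma\, T_B(K)$. The complex $T'$ is the cone of the map to $K(E)$ from the homotopy colimit of $K$ over the affine $G \subset E$ with $G + \bF e \neq E$. In this poset, the inclusion of those $G$ containing $e$ has the left adjoint $G \mapsto G+\bF e$. Hence the inclusion $T_{E/\bF e}(K^e) \to T'$ is a quasi-isomorphism, with a retraction induced by $G \mapsto G + \bF e$.
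\end{proof}

An \emph{affine basis} of $E$ is a basis $u_1,\ldots,u_c$ with no $u_i$ in $\Pi$. Its \emph{apartment} is the cycle
\[[u_1,\ldots,u_c] \coloneqq \sum_{\pi \in \mathfrak{S}_c} \mathrm{sgn}(\pi) \big(\bF u_{\pi 1} < \bF u_{\pi 1} + \bF u_{\pi 2} < \cdots < E\big).\]
Below, $\Phi$ denotes a functor from finite-dimensional $\bF$-vector spaces and all linear maps to $\bk$-vector spaces. It need not be additive. Part (i) of the next lemma is classical, cf.\ \cite[Chapter 1]{Lusztig}.

\begin{lemma}\label{lem:affine}
Let $E$ be affine of dimension $c$. Then $T_E(K)$ is $(c-1)$-connective in each of the following cases:
\begin{enumerate}[(i)]
\item $K$ is constant with value $\bk$ or $\bF$; here $H_{c-1}$ is spanned by apartments,
\item $K(G) = \Phi(U/G)$,
\item $K$ is $\bk$ on the $G$ not contained in a given hyperplane $\Pi'$, and zero elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
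The case $c=1$ is clear, so let $c \geq 2$. In (i), $T_E(K)$ is the suspended reduced chain complex of the poset of proper affine subspaces of $E$. Let $Y$ be the simplicial complex of subsets of $E \setminus \Pi$ which do not span $E$. By the fibre lemma, taking spans is a homotopy equivalence from the poset of simplices of $Y$ to this poset. Now $Y$ contains the $(c-2)$-skeleton of the full simplex on $E \setminus \Pi$. So its reduced homology vanishes below degree $c-2$, and in degree $c-2$ is spanned by the boundaries of affine bases. These map to apartments.

For (ii) and (iii) we use induction on $c$. By Lemma \ref{lem:les} it suffices to find $e$ for which $\partial$ is surjective in all degrees. In (ii) any $e$ will do. Indeed, fix $B$ and extend it to a complement of $\bF e$ in $U$. This splits the maps $U/G \to U/(G+\bF e)$ naturally in $G \subset B$, and so splits $\partial$.

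In (iii), take a non-zero $e \in E \cap \Pi \cap \Pi'$ if there is one. The maps $K(G) \to K(G+\bF e)$ are then isomorphisms, so $\partial$ is surjective. If there is none, then $c=2$, and $E \cap \Pi$ and $E \cap \Pi'$ are distinct lines. As $E$ contains a third line, $H_0(T_E(K))=0$.
\end{proof}

\subsection{The tautological functor}
Let $\tau$ be the functor $G \mapsto G$ from affine subspaces to $\bF$-vector spaces. Coefficient systems of this kind were introduced by Lusztig \cite{Lusztig}. For the cycle used below, compare the cycles of minimal support in \cite{MZ}.

\begin{lemma}\label{lem:taut}
If $E$ is affine of dimension $c \leq q$, then $T_E(\tau)$ is $(c-1)$-connective.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being clear. Write $E = E' \oplus \bF e$ with $e \in \Pi$, identify $E/\bF e$ with $E'$, and put $d = \dim E' = c-1$. On the affine subspaces of $E'$ we have $\tau^e = \tau \oplus \bF$. The complements $B$ are the graphs of the linear forms $\phi \colon E' \to \bF$. On the summand indexed by $\phi$, the map $\partial$ of Lemma \ref{lem:les} is, up to sign,
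\[H_i(T_{E'}(\tau)) \lra H_i(T_{E'}(\tau)) \oplus H_i(T_{E'}(\bF)), \qquad z \longmapsto (z,\phi_* z).\]
These groups vanish for $i \neq d-1$, so we must show that $\partial$ is surjective for $i=d-1$. Taking $\phi=0$ shows that its image contains the first summand. By Lemma \ref{lem:affine}(i), it remains to write each apartment $[u_1,\ldots,u_d]$ of $E'$ as $\phi_* z$.

Let $\mu$ be a linear form with kernel $\Pi$. Since $d \leq q-1$, we may rescale the $u_i$ so that the non-zero scalars $\mu(u_i)$ are distinct. Put $u_0=0$. Then $u_i-u_j \notin \Pi$ for all $0 \leq i<j \leq d$. For a permutation $\pi$ of $\{0,\ldots,d\}$ and $1 \leq j \leq d$, let $E^\pi_j$ be the span of the differences of $u_{\pi 0},\ldots,u_{\pi j}$. It is affine of dimension $j$. Define
\[z \coloneqq \sum_{\pi \,:\, \pi 0 < \pi 1} \mathrm{sgn}(\pi)\, (u_{\pi 1}-u_{\pi 0}) \cdot (E^\pi_1 < \cdots < E^\pi_d) \in T_{E'}(\tau)_{d-1}.\]
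In its boundary, the terms omitting $E^\pi_j$ for $1<j<d$ cancel on exchanging $\pi j$ and $\pi(j+1)$. If $d \geq 2$, the terms omitting $E^\pi_1$ cancel in threes, by the identity
\[(u_j-u_i)-(u_l-u_i)+(u_l-u_j)=0 \qquad (i<j<l).\]
So $z$ is a cycle. Define $\phi$ by $\phi(u_1) = \cdots = \phi(u_d)=1$. Then $\phi(u_{\pi 1}-u_{\pi 0})$ is $1$ if $\pi 0=0$ and is $0$ otherwise, and therefore $\phi_* z = [u_1,\ldots,u_d]$.
\end{proof}

We now pass from $\tau$ to an arbitrary functor $\Phi$. For affine $G$ put
\[K_\Phi(G) \coloneqq \ker\big(\Phi(U) \to \Phi(U/G)\big).\]
The map here is surjective, because $U \to U/G$ splits. Hence $K_\Phi$ is exact in $\Phi$.

\begin{proposition}\label{prop:functor}
Let $E$ be affine of dimension $c$. Then $T_E(K_\Phi)$ is $(c-2)$-connective, and it is $(c-1)$-connective if $c \leq q$.
\end{proposition}

\begin{proof}
The first claim follows from parts (i) and (ii) of Lemma \ref{lem:affine}. Suppose that $c \leq q$, and restrict all functors to the affine subspaces of $E$. By the Yoneda lemma, $\Phi$ has a left resolution by direct sums of the functors $Y \mapsto \bk[Y^m]$, so we may assume that it is one of these.

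By Lemma \ref{lem:taut}, $\tau$ has a finite resolution $F_\bullet$ in which $F_i$ is a finite sum of functors $P_G$ over $\bF$ with $\dim G = i+1$. The complex
\[(\cdots \lra F_1 \lra F_0 \lra U)^{\oplus m},\]
with $U$ in degree $0$, resolves $(U/-)^m$. It is obtained from the constant functor $U^m$ by attaching cells $P_G$ one at a time, each in degree $\dim G \geq 1$. The Dold--Kan correspondence turns these stages into functors to simplicial vector spaces
\[U^m = S_0 \subset S_1 \subset \cdots \subset S_r.\]
Let $Z_l$ be the normalised $\bk$-chains on the underlying simplicial sets of $S_l$. Then $Z_0 = \Phi(U)$ and $Z_r \simeq \Phi(U/-)$, so $Z_r/Z_0 \simeq \Sigma K_\Phi$. We extend $T_E$ to complexes of functors by totalising.

\medskip
\noindent\textbf{Claim.} If the $l$th cell is $P_G$, then $Z_l/Z_{l-1}$ has an exhaustive increasing filtration, starting at $0$, whose quotients are quasi-isomorphic to sums of complexes $\Sigma^i P_G \otimes Z_{l-1}$ with $i \geq \dim G$. Here $P_G$ is taken over $\bk$.

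\begin{proof}[Proof of claim]
If $G \not\subset G'$, then $S_l(G') = S_{l-1}(G')$. If $G \subset G'$, then $S_l(G')$ surjects onto the Eilenberg--MacLane object $K(\bF,\dim G)$, with kernel $S_{l-1}(G')$. Filter by the preimages of the skeleta of $K(\bF,\dim G)$. Apart from the vertex, its non-degenerate simplices have dimension $i \geq \dim G$. Lift each of them to a map $\Delta^i \to S_l(G)$. Adding this lift gives a map $S_{l-1}(G') \times \Delta^i \to S_l(G')$. These maps identify the $i$th filtration quotient with a wedge of copies of $S_{l-1}(G')_+ \wedge \Delta^i/\partial\Delta^i$, naturally in $G' \supset G$.
\end{proof}

We show by induction on $l$ that $T_E(P_{G'} \otimes Z_l)$ is $(c-\dim G')$-connective for every affine $G' \subset E$. For $l=0$ this holds because $T_E(P_{G'})$ is acyclic unless $G'=E$. The inductive step follows from the claim, as $P_{G'} \otimes P_G = P_{G'+G}$ and
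\[i + c - \dim(G'+G) \geq c - \dim G' \qquad\text{for } i \geq \dim G.\]
Using the claim once more, each $T_E(Z_l/Z_{l-1})$ is $c$-connective. Hence so is $T_E(Z_r/Z_0) \simeq \Sigma\, T_E(K_\Phi)$.
\end{proof}

\section{Computing the homology of the two-dimensional building}\label{sec:induction}

\subsection{The statement}

\begin{theorem}\label{thm:main}
Let $V$ have rank $n$, let $E \subset \ol V$ have dimension $c \geq 1$, and let $X$ be a finite $R$-module. Then $\pair{P_E}{Q^X}$ is $(2n-c-\delta(n-c))$-connective.
\end{theorem}

We prove this for all $X$ at once, by induction on the pair $(n,c)$, ordered lexicographically. By \eqref{eq:dual}, the case $(n,1)$ is equivalent to the assertion that
\begin{equation}\label{eq:dualform}
\pair{Q_X}{N_\Pi} \text{ is $(2n-1-\delta(n-1))$-connective for each hyperplane $\Pi \subset \ol V$.}
\end{equation}

\subsubsection{The base case}
If $n=c=1$, the complex is the augmentation $\bk[X] \to \bk$, in degrees $1$ and $0$. This is $1$-connective.

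\subsubsection{Lowering the rank}

\begin{lemma}\label{lem:lower}
Let $n \geq 2$, and suppose that Theorem \ref{thm:main} holds in rank $n-1$. Let $\Pi \subset \ol V$ be a hyperplane and $E \not\subset \Pi$ be a subspace of dimension $c$. Then $\pair{P_E}{N_\Pi}$ is $\big(2n-1-c-\delta(n-\max(c,2))\big)$-connective.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\ldots,e_n$ of $V$ such that $\ol e_1,\ldots,\ol e_{n-1}$ span $\Pi$ and $\ol e_n \in E$. Let $V'$ be the span of $e_1,\ldots,e_{n-1}$, and put $\Omega = e_n + \fm V'$. We shall filter $P_E$ using an order on the finite set $\Omega$.

For $0 \neq h \in R$, let $\nu(h)$ be the largest $j$ with $h \in \fm^j$. Put $|h|_i = n^{i-n\nu(h)}$ and $|0|_i=0$. For $v = e_n + \sum_{i<n} h_ie_i \in \Omega$ put
\[w(v) \coloneqq \sum_{i<n} |h_i|_i, \qquad I(v) \coloneqq \{i \mid h_i \neq 0\}.\]
Choose a total order on $\Omega$ for which $w$ is non-decreasing.

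Let $A$ be a summand with $E \subset \ol A$. Rescaling a lift of $\ol e_n$ shows that $A$ meets $\Omega$. For $v \in A \cap \Omega$ we have $A = Rv \oplus A'$, where $A' = A \cap V'$ is a summand with reduction $\ol A \cap \Pi$.

\medskip
\noindent\textbf{Claim.} An element $v \in A \cap \Omega$ is the first element of this set if and only if $I(v) \cap \piv(\ol A \cap \Pi) = \varnothing$.

\begin{proof}[Proof of claim]
Suppose that $i$ lies in this intersection. There is an $a = \sum_l a_le_l \in A'$ with $a_i=1$ and $a_l \in \fm$ for $l>i$. The element $v-h_ia$ lies in $A \cap \Omega$ and has $i$th coordinate zero. For each $l \neq i$ we have $|h_ia_l|_l \leq |h_i|_i/n$. Therefore
\[w(v-h_ia) \leq w(v) - |h_i|_i + \tfrac{n-2}{n}|h_i|_i < w(v),\]
and $v$ is not first. So the first element satisfies the condition. No other element does, because the projection of $A'$ onto the coordinates in $\piv(\ol A \cap \Pi)$ is an isomorphism by Nakayama's lemma.
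\end{proof}

As $A$ grows, the first element of $A \cap \Omega$ can only become earlier. So $P_E$ has a finite filtration with quotients
\[J_v = \ind{v \in A,\ E \cap \Pi \subset \ol A,\ \piv(\ol A \cap \Pi) \cap I(v) = \varnothing}, \qquad v \in \Omega.\]
Summands containing $v$ correspond to summands of $V/Rv$, and we identify the reduction of this module with $\Pi$. Then $J_v$ becomes the functor $J$ of Lemma \ref{lem:pivot}, with $G = E \cap \Pi$ and $I = I(v)$.

Let $M \subset V$ be the preimage of $\Pi$. The projection $f \colon M \to V/Rv$ is surjective with kernel $\fm v$. The summands $W \subset V$ with $\ol W \subset \Pi$ are exactly the images of sections of $f$ over summands of $V/Rv$. Such a $W$ is compatible with $A \ni v$ if and only if $f(W)$ is compatible with $A/Rv$. Consequently
\[\pair{J_v}{N_\Pi}_V \cong \pair{J}{L_f}_{V/Rv} \cong \pair{J}{Q^{\fm}}_{V/Rv}.\]

Resolve $J$ by Lemma \ref{lem:pivot}. A summand $P_{E'}$ in degree $i$ has $\dim E' = c-1+i$. If $c+i=1$, it contributes an acyclic complex by Lemma \ref{lem:discard}(i). Otherwise $c+i \geq \max(c,2)$, and by hypothesis it contributes only in degrees at least
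\[i + 2(n-1)-(c-1+i)-\delta(n-c-i) = 2n-1-c-\delta(n-c-i). \qedhere\]
\end{proof}

\subsubsection{The first reduction}

\begin{proposition}\label{prop:first}
For $n \geq 2$, the case $(n,1)$ follows from the cases of smaller rank.
\end{proposition}

\begin{proof}
By \eqref{eq:dualform} and Lemma \ref{lem:discard}(ii), we must show that $\pair{Q_X^\Pi}{N_\Pi}$ is $(2n-2-\delta(n-1))$-connective.

\medskip
\noindent\textbf{Characteristic $p$.}
We have $Q_X(A) = \Psi_X(V/A)$, where $\Psi_X(Y) = \bk[Y \otimes_R X]$ is a functor on free $R$-modules $Y$ of rank at most $n$. We first show that $\Psi_X$ has a finite filtration with quotients of the form $Y \mapsto \Phi(\ol Y)$. This is clear for $X=0$. Otherwise choose a submodule $X' \cong \bF$ of $X$, and let $\mathfrak{a}$ be the augmentation ideal of the group algebra $\bk[Y \otimes X'] = \bk[\ol Y]$. It is nilpotent, as $\ol Y$ is a finite $p$-group. Since $\bk[Y \otimes X]$ is free over this subalgebra, there are natural isomorphisms
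\[\mathfrak{a}^j\Psi_X(Y)/\mathfrak{a}^{j+1}\Psi_X(Y) \cong (\mathfrak{a}^j/\mathfrak{a}^{j+1}) \otimes_\bk \Psi_{X/X'}(Y).\]
The first factor is a functor of $\ol Y$, so the filtration exists by induction on the length of $X$.

It follows that $Q_X^\Pi$ has a finite filtration with quotients of the form $K_\Phi$. Suppose that $P_E$, with $E$ affine of dimension $c$, occurs in degree $i$ of the minimal resolution of $K_\Phi$. We apply Proposition \ref{prop:functor} and Lemma \ref{lem:lower}. If $c \leq q$, then $i \geq c-1$, and $P_E$ contributes to $\pair{K_\Phi}{N_\Pi}$ only in degrees at least $2n-2-\delta(n-1)$. If $c \geq q+1$, then $i \geq c-2$, and it contributes only in degrees at least
\[2n-3-\delta(n-c) \geq 2n-3-\delta(n-1-q) = 2n-2-\delta(n-1).\]

\medskip
\noindent\textbf{Characteristic different from $p$.}
Here $\delta=0$. Decomposing the group algebra of the finite abelian $p$-group $V \otimes X$ by characters gives
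\[Q_X \cong \bigoplus_{\chi \colon V \otimes X \to \bk^\times} K_\chi, \qquad K_\chi \coloneqq \ind{A \subset V_\chi},\]
where $V_\chi$ is the submodule of those $v \in V$ for which $\chi$ is trivial on $v \otimes X$. If $\chi$ is trivial, then $K_\chi^\Pi=0$. Otherwise $V_\chi \neq V$, so the image of $V_\chi$ in $\ol V$ lies in a hyperplane $\Pi'$. There is then an exact sequence $0 \to K' \to K_\chi^\Pi \to K'' \to 0$ with
\[K' = \ind{\ol A \not\subset \Pi,\ \ol A \not\subset \Pi'}, \qquad K'' = \ind{\ol A \not\subset \Pi,\ A \not\subset V_\chi,\ \ol A \subset \Pi'}.\]

By Lemma \ref{lem:affine}(iii), $K'$ has a resolution by the $P_E$ with $E$ affine, in which $P_E$ occurs only in degree $\dim E-1$. So $\pair{K'}{N_\Pi}$ is $(2n-2)$-connective by Lemma \ref{lem:lower}.

To $K''$ we apply Lemma \ref{lem:product}, with $\cU = \{A \mid \ol A \not\subset \Pi'\}$ and $f$ the inclusion of the preimage of $\Pi$. A summand $B$ contributes only if $\ol B \subset \Pi'$ and $\ol B \not\subset \Pi$. Its rank $b$ then satisfies $0<b<n$. The first factor of its graded piece is
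\[\pair{(K_\chi|_B)^{\Pi \cap \ol B}}{N_{\Pi \cap \ol B}}_B.\]
As $K_\chi|_B$ is a direct summand of the system $Q_X$ on $B$, this factor is $(2b-2)$-connective, by \eqref{eq:dualform} in rank $b$ and Lemma \ref{lem:discard}(ii). The map $f^B$ is surjective, so the second factor has the form
\[\pair{\ind{\ol A \not\subset \Pi'/\ol B}}{Q^{X''}}_{V/B}\]
for some module $X''$. By Lemma \ref{lem:affine}(i), this system has a resolution in which $P_E$ occurs only in degree $\dim E-1$. So this factor is $(2(n-b)-1)$-connective, by Theorem \ref{thm:main} in rank $n-b$. Including the suspension, the graded piece is $(2n-2)$-connective, and hence so is $\pair{K''}{N_\Pi}$.
\end{proof}

\subsubsection{The second reduction}

\begin{proposition}
For $c \geq 2$, the case $(n,c)$ follows from the case $(n,c-1)$ and the cases of smaller rank.
\end{proposition}

\begin{proof}
Write $E = E' \oplus \bF e$ and put $m = 2n-c-\delta(n-c)$. There is an exact sequence
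\[0 \lra P_E \lra P_{E'} \lra K \lra 0, \qquad K = \ind{E' \subset \ol A,\ e \notin \ol A}.\]
By the case $(n,c-1)$, the complex $\pair{P_{E'}}{Q^X}$ is $(2n-c+1-\delta(n-c+1))$-connective, and so $m$-connective. It remains to show that $\pair{K}{Q^X}$ is $(m+1)$-connective.

Apply Lemma \ref{lem:product} with $\cU = \{A \mid e \in \ol A\}$ and $f$ the projection $V \oplus X \to V$. A summand $B$ contributes only if $E' \subset \ol B$ and $e \notin \ol B$, so its rank $b$ satisfies $1 \leq c-1 \leq b<n$. Writing $\ell$ for the line spanned by $e$ in $\ol V/\ol B$, its graded piece is
\[\Sigma\, \pair{P_{E'}}{Q^X}_B \otimes \pair{P_{\ell}}{Q^{B \oplus X}}_{V/B}.\]
By the cases $(b,c-1)$ and $(n-b,1)$, the homology of this vanishes below degree
\[1 + \big(2b-c+1-\delta(b-c+1)\big) + \big(2(n-b)-1-\delta(n-b-1)\big).\]
This is at least $m+1$, because $\delta(b-c+1)+\delta(n-b-1) \leq \delta(n-c)$.
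\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{theorem}\label{thm:D2}
If $V$ has rank $n \geq 2$, then $D^2(V)$ is $(2n-\delta(n-2))$-connective.
\end{theorem}

\begin{proof}
Recall that $D^2(V) \cong \pair{\ind{A=0}}{\ind{W=V}}$. Apply Lemma \ref{lem:pivot} with $G=0$ and $I$ the set of all indices. It gives a resolution of $\ind{A=0}$ in which $P_E$ occurs only in degree $c = \dim E$. So it suffices to show that $\pair{P_E}{\ind{W=V}}$ is $(2n-c-\delta(n-2))$-connective. For $c=0$ it is acyclic.

For $c=1$, put $\Pi = E^\perp$. By \eqref{eq:dual} and Lemma \ref{lem:discard}(ii), the complex is equivalent to $\Sigma\pair{\ind{\ol A \not\subset \Pi}}{N_\Pi}_{V^\vee}$. By Lemma \ref{lem:affine}(i), this system has a resolution by the $P_{E'}$ with $E'$ affine, in which $P_{E'}$ occurs only in degree $\dim E'-1$. Lemma \ref{lem:lower} then shows that the complex is $(2n-1-\delta(n-2))$-connective.

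For $c \geq 2$, consider the contravariant functor on finite-dimensional $\bF$-vector spaces
\[\Theta(Y) \coloneqq \bk[\Hom(Y,\bF^n)]\,/\,\bk[\text{non-surjective maps}].\]
It vanishes in dimensions less than $n$ and is non-zero in dimension $n$. Hence $\ind{W=V}$ is a direct summand of the cosystem $W \mapsto \Theta(\ol W)$. By the Yoneda lemma, $\Theta$ has a left resolution by direct sums of functors $\bk[\Hom(-,X)]$, with $X$ a finite-dimensional $\bF$-vector space. Since $\Hom_\bF(\ol W,X) = \Hom_R(W,X)$, this resolves our cosystem by sums of cosystems $Q^X$. By Theorem \ref{thm:main}, $\pair{P_E}{\ind{W=V}}$ is therefore $(2n-c-\delta(n-c))$-connective, and $\delta(n-c) \leq \delta(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The complex $D^2(R)$ is $\bk$ in degree $2$. So by Theorem \ref{thm:D2} we may apply Proposition \ref{prop:transfer} with $\varepsilon(1)=0$ and $\varepsilon(n) = \delta(n-2)$ for $n \geq 2$. It gives
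\[\widetilde{H}_d(\CB(R^n);\bk)=0 \qquad \text{for } d < 2n-3-\varepsilon(n).\]
This holds for every algebraically closed field $\bk$, and $\CB(R^n)$ is a finite complex. The universal coefficient theorem now gives Theorem \ref{thm:B}. It also shows that the reduced integral homology vanishes for $d<2n-3-\lfloor (n-2)/q\rfloor$. Theorem \ref{thm:A} follows, using Lemma \ref{lem:pi1} and the Hurewicz theorem when $n \geq 3$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
The term $\lfloor (n-2)/q \rfloor$ has a single source, the hypothesis $c \leq q$ in Lemma \ref{lem:taut}. In the proof of Proposition \ref{prop:first}, a cell $P_E$ with $\dim E > q$ may appear one degree too early, and each such cell uses up at least $q$ in rank.

That hypothesis cannot be dropped. For $q=2$ and $c=3$ there are $4$ affine subspaces of dimension $1$ and $6$ of dimension $2$, with $12$ incidences between them. So $T_E(\tau)$ has Euler characteristic $3-(4+12)+12=-1$, and $H_1(T_E(\tau)) \neq 0$. This shows a limit of our method. It does not decide whether Theorem \ref{thm:A} is optimal.

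\section{The Steinberg monoid}\label{sec:steinberg}

In this section chains have integer coefficients. Over a local ring, the poset of non-zero proper summands of $V$ is homotopy equivalent to a wedge of $(n-2)$-spheres \cite{Scal}. So $D^1(V)$ has homology only in its top degree $n$, and this free abelian group is the Steinberg module $\St(V)$. Direct sum of summands and the shuffle map define an associative product $D^1(V) \otimes D^1(V') \to D^1(V \oplus V')$, and hence a product on Steinberg modules. The groups $\Tor^{\St}_j(\bZ,\bZ)(V)$ are the homology of the bar complex, which in degree $j$ is
\[\bigoplus_{\substack{V = V_1 \oplus \cdots \oplus V_j\\ V_i \neq 0}} \St(V_1) \otimes \cdots \otimes \St(V_j).\]
The monoid is \emph{Koszul} if these groups vanish for $j \neq n$.

\begin{theorem}\label{thm:koszul}
Let $n \geq 2$. The group $\Tor_j^{\St}(\bZ,\bZ)(R^n)$ is a finite $p$-group for $j<n$, and is zero for $j < n-\lfloor \frac{n-2}{q}\rfloor$.
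\end{theorem}

In particular $\St \otimes \bZ[1/p]$ is Koszul. Moreover $\Tor_1$ is concentrated in rank $1$ and $\Tor_2$ in rank $2$, so $\St$ is generated in rank $1$ with relations in rank $2$.

The theorem follows from Theorem \ref{thm:D2}, the universal coefficient theorem, and the next lemma. For principal ideal domains the lemma is due to Miller, Patzt, and Wilson \cite{MPW}. Our proof adapts the complementation argument of Bj\"orner and Walker \cite{BW}.

\begin{lemma}
$\Tor_j^{\St}(\bZ,\bZ)(V) \cong H_{n+j}(D^2(V))$.
\end{lemma}

\begin{proof}
For a chain $\bA = (0 = A_0 < \cdots < A_j = V)$, let $D(\bA) \subset D^1(V)$ be spanned by the chains compatible with $\bA$. The product gives a map
\begin{equation}\label{eq:split}
\bigoplus D^1(V_1) \otimes \cdots \otimes D^1(V_j) \lra D(\bA),
\end{equation}
where the sum is over the decompositions with $A_i = V_1 \oplus \cdots \oplus V_i$ for all $i$. As $\bA$ varies, these form a map from the total bar complex of $D^1$ to $D^2(V)$. The source is quasi-isomorphic to the $n$-fold suspension of the bar complex of $\St$. So it suffices to show that \eqref{eq:split} is a quasi-isomorphism, which we do by induction on $j$. The case $j=1$ is trivial.

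Let $j \geq 2$ and $B=A_1$. Let $\cP$ be the poset of non-zero proper summands which are compatible with $\bA$ and are not complements of $B$. The subposet $\cP'$ of those $W$ with $W+B \neq V$ is contracted by $W \leq W+B \geq B$. If $W \in \cP \setminus \cP'$, then $W \cap B \neq 0$, and $\{W' \in \cP' \mid W' \subset W\}$ is contracted by
\[W' \leq W'+(W \cap B) \geq W \cap B.\]
These formulas stay within $\cP'$ by Lemma \ref{lem:flags}. By the fibre lemma $\cP$ is contractible.

Hence $D(\bA)$ maps quasi-isomorphically to its quotient spanned by the chains which pass through a complement $B'$ of $B$. This quotient is $\bigoplus_{B'} D(\bA \cap B') \otimes D^1(V/B')$, where $\bA \cap B'$ is the chain $(A_1 \cap B' < \cdots < A_j \cap B')$. The product
\[\bigoplus_{B'} D^1(B) \otimes D(\bA \cap B') \lra D(\bA)\]
maps isomorphically onto this quotient, since exactly one term of each shuffle product passes through a complement of $B$. So this product is a quasi-isomorphism, and we conclude by the inductive hypothesis for $\bA \cap B'$.
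\end{proof}

\end{document}
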